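# Exact asymptotics for noisy guessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A guesser tries to hit a memoryless secret of length $n$, and every guess passes through a memoryless channel. Merhav showed that the least $\rho$-th moment of the number of guesses is $M_n=Z^ne^{o(n)}$ for a single-letter constant $Z$. We determine the subexponential factor. For every source and channel, $M_n$ has order either $Z^n$ or $n^{-\rho/2}Z^n$, and a single-letter criterion decides which. Under a connectivity condition satisfied by all channels with positive entries, $M_n/Z^n$ converges. We give the limit in closed form for almost every source and channel. We also extend Arikan's non-asymptotic inequality to arbitrary noisy channels.

## 1. The problem and previous results

A secret $\mathbf Y\sim P^n$ is drawn. The guesser submits $\mathbf x_1,\mathbf x_2,\ldots\in\mathcal X^n$, and each guess passes independently through a channel $W^n$. All alphabets are finite. Let $G$ be the index of the first channel output that equals $\mathbf Y$. For fixed $\rho>0$, put
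$$M_n=\inf \mathbb E\,G^\rho ,$$
where the infimum is over all lists of guesses. Random lists are mixtures of deterministic ones, so they give the same infimum.

We delete output letters with $P(y)=0$. Thus $P>0$ on $\mathcal Y=\{0,\dots,d\}$, and the rows of $W$ sum to at most one. We assume $d\ge1$. We also assume that every $y$ has $W(y|x)>0$ for some $x$, since otherwise $M_n=\infty$. Define
$$Z=\min_V\sum_y\frac{P(y)}{(VW)(y)^\rho},\qquad (VW)(y)=\sum_xV(x)W(y|x),\tag{1}$$
where $V$ ranges over distributions on $\mathcal X$.

The best result I know for this problem is the main theorem of Merhav [1]: if $\max_{x,y}W(y|x)<1$, then
$$\lim_{n\to\infty} \tfrac1n\ln M_n=\ln Z .$$
He also indicates how to relax the hypothesis and how to treat fading memory. His analysis is on the exponential scale, and both of his optimal schemes draw the guesses i.i.d.

For the noiseless channel, Arikan [2] proved
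$$(1+n\ln|\mathcal Y|)^{-\rho}Z^n\le M_n\le Z^n .$$
Sharper bounds and approximations for that case appear in [3, 4, 5], and I claim no novelty for the noiseless case of the theorems below. Work on randomized guessing [6, 7], unreliable oracles [8] and noise-guessing decoders [9] concerns guesses that arrive uncorrupted.

## 2. New results

Write $\Gamma_\rho=\Gamma(1+\rho)$.

**Theorem 1 (non-asymptotic bounds).** Let $B=\sum_y1/\max_xW(y|x)$. For all $P,W,\rho$ and $n\geq1$,
$$\frac{Z^n}{(1+n\ln B)^\rho}\le M_n\le\max\{1,\Gamma_\rho\}\,Z^n .$$

This implies Merhav's formula with no condition on $W$. For the noiseless channel, the lower bound is exactly Arikan's. The case $n=1$, applied to block alphabets, covers sources and channels with arbitrary memory.

### Single-letter quantities

Let $\mathcal V$ be the set of minimizers in (1). By strict convexity, they all have the same output $Q=VW>0$. Put
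$$r(y)=\frac{P(y)}{Z\,Q(y)^{1+\rho}},\quad \tilde P(y)=r(y)Q(y),\quad \tilde W(y|x)=r(y)W(y|x),\quad \kappa(x)=\sum_y\tilde W(y|x).$$
Then $\tilde P$ is a probability distribution. The derivative of the objective in (1), from $V\in\mathcal V$ towards the point mass at $x$, is $\rho Z(1-\kappa(x))$. Hence
$$\kappa(x)\le1\quad\text{for all }x.\tag{2}$$
Since $\sum_xV(x)\kappa(x)=1$, every $V\in\mathcal V$ is supported on the set of *active* letters $\mathcal X^*=\{x:\kappa(x)=1\}$. Write $\tilde W(\cdot|x)=\kappa(x)\hat W(\cdot|x)$ with $\hat W$ stochastic.

For a distribution $p$ on $\mathcal Y$, let $\mathrm{Cov}(p)$ be the $d\times d$ matrix with entries $p(i)1_{i=j}-p(i)p(j)$, $1\le i,j\le d$. Define
$$\Sigma=\mathrm{Cov}(\tilde P),\qquad A_V=\sum_xV(x)\,\mathrm{Cov}(\hat W(\cdot|x)),\qquad \Delta_x=\big(\hat W(j|x)-\tilde P(j)\big)_{j=1}^d,$$
$$a=\Big(\ln\frac{Q(0)}{Q(j)}\Big)_{j=1}^d,\qquad \sigma^2=a^{\mathsf T}\Sigma a,\qquad v_*=\min_{V\in\mathcal V}a^{\mathsf T}A_Va .$$
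Under the joint law $V(x)\tilde W(y|x)$, we have $\sigma^2=\mathrm{Var}(\ln Q(Y))$ and $a^{\mathsf T}A_Va=\mathbb E\,\mathrm{Var}(\ln Q(Y)\mid X)$.

Finally, let $\mathcal K\subseteq\mathbb R^d$ be the convex cone generated by $\{\Delta_x:x\in\mathcal X^*\}$. Let $\mathbb H$ be the closed subgroup of $\mathbb R$ generated by $a_1,\dots,a_d$.

**Theorem 2 (exact order).** For all $P,W,\rho$,
$$M_n=\begin{cases}\Theta(n^{-\rho/2}Z^n)&\text{if }v_*=0<\sigma,\\ \Theta(Z^n)&\text{otherwise.}\end{cases}$$

For $V\in\mathcal V$, join $y$ and $y'$ by an edge if $V(x)W(y|x)W(y'|x)>0$ for some $x$. Call the problem *connected* if this graph on $\mathcal Y$ is connected for every $V\in\mathcal V$. This holds whenever $W$ has positive entries.

**Theorem 3 (exact constant).** If the problem is connected, then
$$M_n=(C+o(1))\,Z^n\qquad\text{with } 0<C\le\Gamma_\rho .$$
If $\sigma=0$, then $C=\Gamma_\rho$. If $\sigma>0$, then $C$ is given by the convex variational formula (7) below, which has the following closed forms.

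**(a)** If $\mathcal K=\mathbb R^d$, then
$$C=\frac{\Gamma_\rho}{\sqrt{1+\rho}}\Big(\frac{v_*}{\sigma^2}\Big)^{\rho/2}.$$

**(b)** Let $d=1$. If $\mathcal K$ is a half-line, then $C=\frac12\Gamma_\rho\big(1+(1+\rho)^{-1/2}\big)$. If $\mathcal K=\{0\}$, then $C=\Gamma_\rho$.

**(c)** Suppose that $\mathcal V=\{V\}$, $\operatorname{supp}V=\mathcal X^*$ and $\mathbb H=\mathbb R$. Let $A=\Sigma^{-1/2}A_V\Sigma^{-1/2}$, and let $b$ be the orthogonal projection of $\Sigma^{1/2}a/\sigma$ onto the range of $I-A$. Put
$$\tau=1+\rho(1-|b|^2),\qquad\delta=1-|b|^2/\tau,\qquad \gamma=\lambda_{\max}\big((\delta I+bb^{\mathsf T}/\tau)A\big).$$
Then
$$C=\frac{\Gamma_\rho\,\gamma^{\rho/2}}{\sqrt{1+\rho-\rho\delta/\gamma}} .$$

For fixed alphabets and $\rho$, these closed forms cover Lebesgue-almost every source $P$ and stochastic matrix $W$.

### Consequences

*Noise has a cost even when the exponent is unchanged.* Suppose $W$ is stochastic and positive and $P$ is non-uniform. Suppose also that the distribution proportional to $P^{1/(1+\rho)}$ is interior to the convex hull of the rows of $W$. This is the interior of the phase in which [1] finds no penalty for noise. Here $Q\propto P^{1/(1+\rho)}$, $r\equiv1$ and $\mathcal K=\mathbb R^d$, so (a) applies. By Theorem 2, noise multiplies the moment by $\Theta(n^{\rho/2})$.

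*I.i.d. guessing is in general suboptimal.* If $\max W<1$, the best i.i.d. sequence of guesses has moment $(\Gamma_\rho+o(1))Z^n$; see Section 3. Both schemes of [1] therefore lose at least a factor $\Gamma_\rho/C$. In case (a), this factor is at least $\sqrt{1+\rho}$.

*The constant jumps at the phase transition.* Take a Bernoulli($p$) source with $0<p<\frac12$, and a binary symmetric channel with crossover probability $q$. Let
$$q_c=\frac{p^{1/(1+\rho)}}{p^{1/(1+\rho)}+(1-p)^{1/(1+\rho)}}.$$
The cone $\mathcal K$ is $\mathbb R$, a half-line or $\{0\}$ according as $q<q_c$, $q=q_c$ or $q>q_c$. Hence
$$\frac C{\Gamma_\rho}=\begin{cases}(1+\rho)^{-1/2}\Big(\dfrac{q(1-q)}{q_c(1-q_c)}\Big)^{\rho/2},&0<q<q_c,\\[2mm] \frac12\big(1+(1+\rho)^{-1/2}\big),&q=q_c,\\[1mm] 1,&q_c<q\le\frac12.\end{cases}$$

For problems that are not connected, we determine the order of $M_n$ but not the constant.

## 3. Proof of Theorem 1

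Let $S(\mathbf y)=-\ln Q^n(\mathbf y)$. Write $\tilde{\mathbb P},\tilde{\mathbb E}$ when the secret has law $\tilde P^n$ and the guesses still pass through $W^n$. The definitions give
$$\mathbb E\,G^\rho=Z^n\,\tilde{\mathbb E}\,(e^{-S}G)^\rho,\qquad \tilde P^n(\mathbf y)W^n(\mathbf y|\mathbf x)=e^{-S(\mathbf y)}\tilde W^n(\mathbf y|\mathbf x).\tag{3}$$

**Lower bound.** We combine (2) with the harmonic-sum idea of [2]. Put
$$m_k=\sum_{\mathbf y}\Pr(G=k\mid\mathbf y)\prod_{i=1}^n r(y_i).$$
Since $\Pr(G=k\mid\mathbf y)\le W^n(\mathbf y|\mathbf x_k)$, inequality (2) gives $m_k\le1$. It also gives $r(y)\le1/\max_xW(y|x)$, so $\sum_km_k\le B^n$. Therefore
$$\tilde{\mathbb E}\,[e^S/G]=\sum_k\frac{m_k}k\le\int_0^{B^n}\frac{dt}{\lceil t\rceil}\le1+n\ln B .$$
Apply Jensen's inequality to $t\mapsto t^{-\rho}$ and use (3).

**Upper bound.** As in [1], draw the guesses i.i.d. from $V^n$ with $V\in\mathcal V$. Given $\mathbf y$, the variable $G$ is geometric with parameter $q=e^{-S}$.

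For $\rho\le1$, Jensen's inequality gives $\mathbb E(qG)^\rho\le1$. For $\rho\ge1$, take independent standard exponentials $E_i$. Then $q\sum_{i\le G}E_i$ is standard exponential, and its conditional mean given $G$ is $qG$. Thus $\mathbb E(qG)^\rho\le\Gamma_\rho$, a bound that appears for integer $\rho$ in [7]. Now use (3). ∎

**The i.i.d. benchmark.** A geometric variable has the law of $\lceil E_1/(-\ln(1-q))\rceil$, so $\mathbb E(qG)^\rho\to\Gamma_\rho$ as $q\to0$. Since $\max Q<1$, guessing from $V^n$ gives
$$\limsup M_n/Z^n\le\Gamma_\rho.\tag{4}$$
For any law $\nu$ on $\mathcal X^n$, (2) and (3) give $\tilde{\mathbb E}[e^S\,\nu W^n(\mathbf Y)]\le1$. Hence $\tilde{\mathbb E}[(e^S\,\nu W^n(\mathbf Y))^{-\rho}]\ge1$. If $\max W<1$, all hit probabilities tend to zero uniformly, so no i.i.d. scheme improves on $(\Gamma_\rho+o(1))Z^n$.

## 4. Proof of Theorem 2

Let $N(\mathbf y)\in\mathbb Z^d$ count the letters $1,\dots,d$ in $\mathbf y$. Put
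$$u(\mathbf y)=\frac{N(\mathbf y)-\tilde{\mathbb E}N}{\sqrt n},\qquad \mathcal A_R=\{\mathbf y:|u(\mathbf y)|\le R\},\qquad\mu=-\sum_y\tilde P(y)\ln Q(y).$$
Then
$$S=-n\ln Q(0)+a\cdot N=n\mu+\sqrt n\,a\cdot u .$$

**Lemma 1.** If the types of $\mathbf x^{(n)}\in\mathcal X^n$ converge along a subsequence to $V\notin\mathcal V$, then $\tilde W^n(\mathcal A_R|\mathbf x^{(n)})$ decays exponentially along it.

*Proof.* If $V$ charges an inactive letter, the total mass $\prod_i\kappa(x_i)$ decays exponentially. Otherwise $V\hat W=V\tilde W\ne\tilde P$, because $VW\neq Q$. The claim then follows from Hoeffding's inequality and $\tilde W^n\le\hat W^n$. ∎

**Lower bounds.** Since $\tilde{\mathbb E}|u|^2\le1$, we have $\tilde P^n(\mathcal A_2)\ge3/4$. Let $s_-$ and $s_+$ be the minimum and maximum of $S$ on $\mathcal A_2$. Put
$$\beta_n=\sup_{\mathbf x,s}\tilde W^n\big(\mathcal A_2\cap\{s\le S<s+1\}\,\big|\,\mathbf x\big)\le1 .$$
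Use the union bound and (3), and split the range of $S$ into unit intervals. For $\varepsilon>0$ this gives
$$\begin{aligned}\tilde{\mathbb P}(\mathbf Y\in\mathcal A_2,\ G\le\varepsilon e^S)&\le\sum_{k\le\varepsilon e^{s_+}}\ \sum_{\mathbf y\in\mathcal A_2:\,S\ge\ln(k/\varepsilon)}e^{-S}\,\tilde W^n(\mathbf y|\mathbf x_k)\\&\le2\beta_n\sum_{k\le\varepsilon e^{s_+}}\min\{e^{-s_-},\varepsilon/k\}\\&\le2\beta_n\varepsilon\,(1+s_+-s_-).\end{aligned}$$
Choose $\varepsilon$ so that the last expression equals $1/4$. Then $\tilde{\mathbb P}(G>\varepsilon e^S)\ge1/2$, and (3) yields
$$M_n\ge\tfrac12Z^n\big[8\beta_n(1+s_+-s_-)\big]^{-\rho}.$$

We always have $s_+-s_-=O(\sqrt n)$, so $M_n=\Omega(n^{-\rho/2}Z^n)$. If $\sigma=0$, then $s_+=s_-$ and $M_n=\Omega(Z^n)$.

If $v_*>0$, we claim that $\beta_n=O(n^{-1/2})$, which again gives $M_n=\Omega(Z^n)$. Suppose not. Then there is a subsequence along which $\sqrt n\beta_n\to\infty$ and the types of the maximizing inputs converge to some $V$. Lemma 1 forces $V\in\mathcal V$. Under $\hat W^n(\cdot|\mathbf x^{(n)})$, the variable $S$ is then a sum of independent bounded terms, with variance eventually at least $nv_*/2$. By the Berry–Esseen theorem, every unit interval has probability $O(n^{-1/2})$. This is a contradiction.

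**Upper bounds.** By Theorem 1, only the case $v_*=0<\sigma$ remains. Choose $V\in\mathcal V$ with $a^{\mathsf T}A_Va=0$. There is then a function $m$ such that $-\ln Q(y)=m(x)$ whenever $V(x)W(y|x)>0$. Moreover $\mathrm{Var}_V\,m=\sigma^2>0$.

By Berry–Esseen, there is a constant $c$ such that every set
$$\mathcal E_j=\Big\{\mathbf x:\ j\le\sum_im(x_i)<j+1\Big\},\qquad j\in\mathbb Z,$$
has $V^n$-probability at most $\varepsilon_n=c/\sqrt n$. Let $\nu_j=V^n(\cdot\mid\mathcal E_j)$, chosen arbitrarily if $\mathcal E_j$ is null. Put $k_j=\varepsilon_ne^j$.

Fix $\mathbf y$ and let $j=\lfloor S(\mathbf y)\rfloor$. Every $\mathbf x$ with $V^n(\mathbf x)W^n(\mathbf y|\mathbf x)>0$ lies in $\mathcal E_j$. Hence
$$\nu_jW^n(\mathbf y)=\frac{Q^n(\mathbf y)}{V^n(\mathcal E_j)}\ge\frac1{ek_j}.$$
In particular, $k_j\ge1/e$.

At each time $k$, independently, draw $i\ge0$ with probability $2^{-i-1}$ and guess from $\nu_{\lfloor\ln(k/\varepsilon_n)\rfloor-i}$. For $t\ge8$, the interval $[k_j,tk_j]$ contains at least $tk_j/2$ integers. At each of these times, $\nu_j$ is selected with probability at least $t^{-\ln2}/2$. Thus
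$$\Pr(G>tk_j\mid\mathbf y)\le\exp\big(-t^{1-\ln2}/(4e)\big).$$
So $\mathbb E[G^\rho\mid\mathbf y]=O(k_j^\rho)=O(\varepsilon_n^\rho e^{\rho S})$, uniformly in $\mathbf y$. Apply (3). ∎

## 5. The Gaussian limit problem

From now on the problem is connected. Let $\phi_A$ denote the density of $\mathcal N(0,A)$.

### 5.1 The variational formula

For $V\in\mathcal V$, connectivity makes $A_V$ positive definite. This holds uniformly in $V$ because $\mathcal V$ is compact. Also
$$\sum_xV(x)\Delta_x=0,\qquad\Sigma-A_V=\sum_xV(x)\Delta_x\Delta_x^{\mathsf T}.$$
It follows that
$$A_V\preceq\Sigma,\qquad\operatorname{range}(\Sigma-A_V)=\operatorname{cone}\{\Delta_x:V(x)>0\}\subseteq\mathcal K.\tag{5}$$

Let $\mathcal L$ be the closed convex hull, under locally uniform convergence on $\mathbb R^d$, of the zero function and the functions
$$\ell_{V,\theta}(u)=\frac{\phi_{A_V}(u-\theta)}{\phi_\Sigma(u)},\qquad V\in\mathcal V,\ \theta\in\mathcal K .$$
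On each ball, these functions are uniformly bounded and uniformly Lipschitz. So $\mathcal L$ is compact. Lemma 2 will show that $\mathcal L$ describes the normalized hit probabilities of a single guess.

A *plan* is a function $\Lambda$ on $[0,\infty)\times\mathbb R^d$ such that
$$\Lambda(0,\cdot)=0,\qquad \frac{\Lambda(t',\cdot)-\Lambda(t,\cdot)}{t'-t}\in\mathcal L\quad\text{for all }t'>t .$$
It represents accumulated hit probability. The set $\mathcal P$ of plans is convex, and by Arzelà–Ascoli it is compact under locally uniform convergence. The rescalings
$$(T_s\Lambda)(t,u)=e^{-s}\Lambda(e^st,u)$$
define a continuous action of $\mathbb R$ on $\mathcal P$.

Let $\mathcal P_{\mathbb H}$ be the set of plans fixed by every $T_h$ with $h\in\mathbb H$. It contains the plans $t\ell(u)$ for $\ell\in\mathcal L$, and only these if $\mathbb H=\mathbb R$. The cost of a plan is
$$F(\Lambda,u)=\int_0^\infty\rho t^{\rho-1}e^{-\Lambda(t,u)}\,dt .\tag{6}$$
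This is convex in $\Lambda$, and $F(t\ell,u)=\Gamma_\rho\,\ell(u)^{-\rho}$.

Let $U\sim\mathcal N(0,\Sigma)$. For $\sigma>0$, let $U_z$ have the law of $U$ given $a\cdot U=z$. We may take $U_z=U_0+z\Sigma a/\sigma^2$. We will prove that the limit in Theorem 3 is
$$C=\int\phi_{\sigma^2}(z)\,c(z)\,dz,\qquad c(z)=\min_{\Lambda\in\mathcal P_{\mathbb H}}\mathbb E\,F(\Lambda,U_z).\tag{7}$$
By Fatou's lemma and compactness, the minimum is attained and $c$ is lower semicontinuous.

### 5.2 A single guess

Let $\mathcal T(\mathbf y)$ be the type class of $\mathbf y$, and put
$$L_{\mathbf x}(\mathbf y)=\frac{e^{S(\mathbf y)}}{|\mathcal T(\mathbf y)|}\sum_{\mathbf y'\in\mathcal T(\mathbf y)}W^n(\mathbf y'|\mathbf x)=\frac{\tilde W^n(\mathcal T(\mathbf y)|\mathbf x)}{\tilde P^n(\mathcal T(\mathbf y))}.$$

**Lemma 2.** For each $R$ there is a sequence $\eta_n\to0$ with the following properties.

1. For every $\mathbf x$ there is $\ell\in\mathcal L$ with $|L_{\mathbf x}(\mathbf y)-\ell(u(\mathbf y))|\le\eta_n$ on $\mathcal A_R$.
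2. For every $\ell\in\mathcal L$ there is a law $\nu_\ell$ on $\mathcal X^n$ with $e^{S(\mathbf y)}\nu_\ell W^n(\mathbf y)\ge\ell(u(\mathbf y))-\eta_n$ on $\mathcal A_R$.
3. $W^n(\mathbf y|\mathbf x)\le\eta_n$ for all $\mathbf x$ and all $\mathbf y\in\mathcal A_R$.

*Proof.* We start with a local limit theorem. Suppose the types $V_n$ of $\mathbf x^{(n)}$ tend to $V\in\mathcal V$, and put $\theta_n=\sqrt n\sum_xV_n(x)\Delta_x$. Under $\hat W^n(\cdot|\mathbf x^{(n)})$, the characteristic function of $N$ is $\prod_i\varphi_{x_i}(\xi)$. With $\xi_0=0$, its factors satisfy
$$|\varphi_x(\xi)|^2=1-\sum_{j,k=0}^d\hat W(j|x)\hat W(k|x)\big(1-\cos(\xi_j-\xi_k)\big).$$
Every letter is joined to $0$ by a path in the graph of $V$. So for some $c>0$ and all large $n$, the product has modulus at most $e^{-cn|\xi|^2}$ on $[-\pi,\pi]^d$.

The central limit theorem, Fourier inversion and dominated convergence now give the first estimate below. The second is proved in the same way. Both hold uniformly in $k\in\mathbb Z^d$, with $u=(k-\tilde{\mathbb E}N)/\sqrt n$:
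$$n^{d/2}\hat W^n(N=k|\mathbf x^{(n)})=\phi_{A_V}(u-\theta_n)+o(1),\qquad n^{d/2}\tilde P^n(N=k)=\phi_\Sigma(u)+o(1).\tag{8}$$
Put $\kappa_n=\prod_i\kappa(x_i)\le1$. Then, uniformly on $\mathcal A_R$,
$$L_{\mathbf x^{(n)}}=\kappa_n\frac{\phi_{A_V}(u-\theta_n)}{\phi_\Sigma(u)}+o(1).\tag{9}$$

*Part 1.* It suffices to show that any sequence of inputs of growing length has a subsequence along which $L_{\mathbf x^{(n)}}-\ell(u)\to0$ uniformly on $\mathcal A_R$, for some $\ell\in\mathcal L$. Pass to a subsequence on which $V_n\to V$ and $\kappa_n\to\kappa_\infty$, and on which $\theta_n$ either converges or tends to infinity.

- If $V\notin\mathcal V$, then $\ell=0$ works, by Lemma 1 and the second estimate in (8).
- If $V\in\mathcal V$ and either $\kappa_\infty=0$ or $|\theta_n|\to\infty$, then $\ell=0$ works by (9).
- Otherwise $\mathbf x^{(n)}$ has a bounded number of inactive letters, so $\theta=\lim\theta_n\in\mathcal K$. Then $\ell=\kappa_\infty\ell_{V,\theta}$ works by (9).

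*Part 2.* First let $\ell=\ell_{V,\theta}$, where $\theta=\sum_{x\in\mathcal X^*}h(x)\Delta_x$ and $h\ge0$. Choose types supported on $\mathcal X^*$ with
$$V_n=\Big(1-n^{-1/2}\sum_xh(x)\Big)V+n^{-1/2}h+O(1/n).$$
Then $\kappa_n=1$ and $\theta_n\to\theta$. Let $\nu$ be uniform on the type class of $V_n$. By symmetry $e^S\nu W^n=L_{\mathbf x^{(n)}}$, so (9) applies.

The case $\ell=0$ is trivial, and mixing the laws handles finite convex combinations. These combinations are dense in the compact set $\mathcal L$, so finite nets give the uniform statement.

*Part 3.* Suppose every $y$ had an input $x_y$ with $W(y|x_y)=1$. Then $V(x_y)=Q(y)/\sum_{y'}Q(y')$ would be optimal and its graph would have no edges, contradicting connectivity. So some $y_0$ has $\max_xW(y_0|x)<1$. Every word in $\mathcal A_R$ contains $n\tilde P(y_0)-O(\sqrt n)$ copies of $y_0$, which proves the claim. ∎

### 5.3 Conditioning on the value of $S$

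Let $\sigma>0$. Let $\omega$ be Lebesgue measure if $\mathbb H=\mathbb R$, and $h_0$ times counting measure if $\mathbb H=h_0\mathbb Z$ with $h_0>0$. All values of $S$ lie in the coset $\mathbb H_n=-n\ln Q(0)+\mathbb H$. The next lemma is a local limit theorem of Stone's type [10].

**Lemma 3.** Suppose $s_n\in\mathbb H_n$ and $(s_n-n\mu)/\sqrt n\to z$. Then, for continuous compactly supported $f$,
$$\sqrt n\,\tilde{\mathbb E}f(S-s_n,u)\longrightarrow\phi_{\sigma^2}(z)\int_{\mathbb H}\mathbb Ef(h,U_z)\,\omega(dh).$$
The convergence is uniform over bounded equicontinuous families with a common compact support.

*Proof.* Relabel so that $a_1\neq0$. A prime denotes coordinates $2,\dots,d$. Let $\hat u(u')$ be the point of the hyperplane $a\cdot u=z$ whose last coordinates are $u'$.

By (8), the left side equals
$$n^{-(d-1)/2}\sum_N\big(\phi_\Sigma(u)+o(1)\big)f(S-s_n,u).$$
There are $O(n^{(d-1)/2})$ nonzero terms, and in each of them $u=\hat u(u')+o(1)$. Summing over $N_1$ gives
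$$n^{-(d-1)/2}\sum_{N'}\Psi(h_n+a'\cdot N',\,u')+o(1),\tag{10}$$
where $h_n=-n\ln Q(0)-s_n\in\mathbb H$ and
$$\Psi(h,u')=\phi_\Sigma(\hat u(u'))\sum_{k\in\mathbb Z}f(h+ka_1,\hat u(u')).$$
The function $\Psi$ is continuous with compact support on $(\mathbb H/a_1\mathbb Z)\times\mathbb R^{d-1}$.

We claim that (10) tends to the integral of $\Psi$ against Haar probability measure times Lebesgue measure. For $d=1$ this is trivial. For $d\ge2$, as in Weyl's criterion, it suffices to check the product of a character $\chi$ and the indicator of a box. The trivial character gives the volume of the box. A nontrivial character has $\chi(a_j)\neq1$ for some $j\ge2$. Its geometric sum over $N_j$ is then bounded, so its contribution is $O(n^{-1/2})$. This proves the claim.

The limit is therefore
$$|a_1|^{-1}\iint f(h,\hat u(u'))\,\phi_\Sigma(\hat u(u'))\,du'\,\omega(dh).$$
This is the asserted value, because $(a\cdot U,U')$ has density $\phi_\Sigma(\hat u(u'))/|a_1|$ at $(z,u')$. Uniformity follows by taking finite nets. ∎

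## 6. Convergence of $M_n/Z^n$

### 6.1 Converse

Define the truncated cost
$$F_R(\Lambda,u)=\min\{1,(R-|u|)_+\}\int_0^R\rho t^{\rho-1}e^{-\Lambda(t,u)}\,dt .$$
It is jointly continuous and convex in $\Lambda$, and it increases to $F$ as $R\to\infty$.

**Step 1: from lists to plans.** Fix $R$. For each $n$ take any list $(\mathbf x_k)$, and let $\ell_k$ correspond to $\mathbf x_k$ as in Lemma 2(1). Then $\Lambda_n(t,\cdot)=\int_0^t\ell_{\lceil s\rceil}\,ds$ is a plan.

For $\mathbf y\in\mathcal A_R$, Lemma 2(3) gives
$$\Pr(G>te^S\mid\mathbf y)=\prod_{k\le te^S}\big(1-W^n(\mathbf y|\mathbf x_k)\big)\ge\exp\Big(-\frac1{1-\eta_n}\sum_{k\le te^S}W^n(\mathbf y|\mathbf x_k)\Big).$$
As in [1], average over the type class and apply Jensen's inequality. The average is at least
$$\exp\Big(-\frac{(T_S\Lambda_n)(t,u)+\eta_nt}{1-\eta_n}\Big).$$
Plans are uniformly bounded on compact sets. Integrating over $t\le R$ and using (3), we obtain
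$$Z^{-n}\,\mathbb E\,G^\rho\ge\tilde{\mathbb E}\,F_R(T_S\Lambda_n,u)-o(1),\tag{11}$$
uniformly over lists.

**Step 2: the case $\sigma=0$.** Here $S$ is constant. The central limit theorem and equicontinuity give
$$\liminf M_n/Z^n\ge\min_{\Lambda\in\mathcal P}\mathbb EF_R(\Lambda,U).$$
Let $R\to\infty$, and let $\Lambda$ be a limit point of the minimizers. By Fatou's lemma, $\liminf M_n/Z^n\geq\mathbb EF(\Lambda,U)$. Every $\ell\in\mathcal L$ has $\mathbb E\ell(U)\le1$, so $\mathbb E\Lambda(t,U)\le t$. Jensen's inequality then gives $\mathbb EF(\Lambda,U)\ge\Gamma_\rho$. Together with (4), this proves $M_n/Z^n\to\Gamma_\rho$.

Assume $\sigma>0$ from now on.

**Step 3: averaging over time scales.** Let $\psi_R(h)$ be the multiple of $(R-|h|)_+$ with $\int\psi_R\,d\omega=1$. For a plan $\Lambda$, put
$$\Lambda^{(R)}=\int\psi_R(h)\,T_h\Lambda\ \omega(dh)\in\mathcal P .$$
Let $s_n(z)$ be the largest point of $\mathbb H_n$ not exceeding $n\mu+z\sqrt n$. Then $\sqrt n\int\psi_R(S-s_n(z))\,dz=1$ for every value of $S$. Since $T_S\Lambda_n=T_{S-s_n(z)}(T_{s_n(z)}\Lambda_n)$,
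$$\tilde{\mathbb E}F_R(T_S\Lambda_n,u)\ge\int\min_{\Lambda\in\mathcal P}\sqrt n\,\tilde{\mathbb E}\big[\psi_R(S-s_n(z))\,F_R(T_{S-s_n(z)}\Lambda,u)\big]\,dz .$$
The functions $(h,u)\mapsto\psi_R(h)F_R(T_h\Lambda,u)$, $\Lambda\in\mathcal P$, form a family to which Lemma 3 applies uniformly. Combining (11), Fatou's lemma, Lemma 3 and the convexity of $F_R$ gives
$$\liminf\frac{M_n}{Z^n}\ge\int\phi_{\sigma^2}(z)\,c_R(z)\,dz,\qquad c_R(z)=\min_{\Lambda\in\mathcal P}\mathbb EF_R(\Lambda^{(R)},U_z).\tag{12}$$

**Step 4: letting $R\to\infty$.** For each $h\in\mathbb H$, we have $\int|\psi_R(\cdot-h)-\psi_R|\,d\omega\to0$. Hence $T_h\Lambda^{(R)}-\Lambda^{(R)}\to0$ pointwise, uniformly in $\Lambda$. Every limit point of the averaged minimizers in (12) therefore lies in $\mathcal P_{\mathbb H}$.

Compactness and Fatou's lemma give $\liminf_Rc_R(z)\ge c(z)$. One more application of Fatou's lemma in (12) yields $\liminf M_n/Z^n\ge C$, with $C$ as in (7).

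### 6.2 Achievability

At time $k$, the strategy uses the plan suited to secrets with $S\approx\ln k$. A small admixture of $V^n$ controls the tails.

Fix $\varepsilon\in(0,1)$. Let $F^\varepsilon(\Lambda,u)$ be (6) with $\Lambda$ replaced by $\varepsilon t+(1-\varepsilon)\Lambda$. This function is bounded and jointly continuous, and $F^\varepsilon\le F+\varepsilon\Gamma_\rho$ by convexity. So $(\Lambda,z)\mapsto\mathbb EF^\varepsilon(\Lambda,U_z)$ is bounded, and it is uniformly continuous for $z$ in bounded sets. We can therefore choose a step function $z\mapsto\Lambda_z\in\mathcal P_{\mathbb H}$, with finitely many jumps, such that
$$\mathbb EF^\varepsilon(\Lambda_{a\cdot U},U)\le C+\varepsilon(\Gamma_\rho+1).\tag{13}$$

Fix a compact set $\mathcal D\subset\mathbb R^d$ on which $a\cdot u$ avoids the jump points. Choose $R$ with $\mathcal D\subseteq\{|u|\le R\}$, and fix $V\in\mathcal V$. Put $s_0=-n\ln Q(0)$ and $z_k=(\ln k-n\mu)/\sqrt n$, and let
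$$\ell_k=(T_{-s_0}\Lambda_{z_k})(k,\cdot)-(T_{-s_0}\Lambda_{z_k})(k-1,\cdot)\in\mathcal L .$$
Draw the guesses independently, the $k$-th from $\varepsilon V^n+(1-\varepsilon)\nu_{\ell_k}$, where $\nu_{\ell_k}$ comes from Lemma 2(2).

The $V^n$ component alone gives, for every $\mathbf y$ and $t$,
$$\Pr(G>te^S\mid\mathbf y)\le e^{-\varepsilon(t-1)}.\tag{14}$$

Now fix $t>0$, let $u=u(\mathbf y)\in\mathcal D$, and put $z=a\cdot u$. For $e^S/n<k\le te^S$, we have $z_k=z+O(\ln n/\sqrt n)$. So $\Lambda_{z_k}=\Lambda_z$ for all these $k$ once $n$ is large. Also $S-s_0\in\mathbb H$, so $T_{S-s_0}\Lambda_z=\Lambda_z$. The following sum therefore telescopes:
$$e^{-S}\!\!\sum_{e^S/n<k\le te^S}\!\!\ell_k(u)=\Lambda_z\big(e^{-S}\lfloor te^S\rfloor,u\big)-\Lambda_z\big(e^{-S}\lfloor e^S/n\rfloor,u\big)=\Lambda_z(t,u)+o(1).$$
By Lemma 2(2), uniformly over such $\mathbf y$,
$$\Pr(G>te^S\mid\mathbf y)\le\exp\big(-\varepsilon t-(1-\varepsilon)\Lambda_z(t,u)\big)+o(1).$$

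Integrate against $\rho t^{\rho-1}dt$, using (14) for domination. This gives
$$\mathbb E[(e^{-S}G)^\rho\mid\mathbf y]\le F^\varepsilon(\Lambda_{a\cdot u},u)+o(1)$$
uniformly for $u\in\mathcal D$. For all other $\mathbf y$, (14) bounds the left side by a constant $c_\varepsilon$ that does not depend on $\mathcal D$.

The function $u\mapsto F^\varepsilon(\Lambda_{a\cdot u},u)$ is bounded and almost everywhere continuous. So (3), (13) and the central limit theorem give
$$\limsup M_n/Z^n\le C+\varepsilon(\Gamma_\rho+1)+c_\varepsilon\Pr(U\notin\operatorname{int}\mathcal D).$$
Enlarge $\mathcal D$ so that the last probability tends to zero, and then let $\varepsilon\to0$.

Hence $M_n/Z^n\to C$. The bound $C\le\Gamma_\rho$ is (4). Connectivity and $\sigma>0$ imply $v_*>0$, so $C>0$ by Theorem 2.

## 7. Evaluating the constant

Since $\ell_{V,\theta}$ is a likelihood ratio,
$$\mathbb E\,\ell_{V,\theta}(U_z)=\frac{\phi_{a^{\mathsf T}A_Va}(z-a\cdot\theta)}{\phi_{\sigma^2}(z)} .$$
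Let $g(z)$ be the supremum of this expression over $V\in\mathcal V$ and $\theta\in\mathcal K$. By Fatou's lemma, every plan has $\mathbb E\Lambda(t,U_z)\le tg(z)$. Jensen's inequality gives
$$c(z)\ge\Gamma_\rho\,g(z)^{-\rho}.\tag{15}$$
If some $\ell\in\mathcal L$ equals $g(z)$ on the whole hyperplane $a\cdot u=z$, then the plan $t\ell$ attains equality.

### Case (a)

Here $g(z)=(\sigma/\sqrt{v_*})\,e^{z^2/(2\sigma^2)}$. Choose $V$ attaining $v_*$.

For a positive definite matrix $J$, let $J^\circ=J-Jaa^{\mathsf T}J/(a^{\mathsf T}Ja)$. This is the conditional covariance of $\mathcal N(0,J)$ given the inner product with $a$. Since
$$f^{\mathsf T}J^\circ f=\min_{s\in\mathbb R}(f-sa)^{\mathsf T}J(f-sa),$$
relation (5) gives $A_V^\circ\preceq\Sigma^\circ$.

Let $\theta\sim\mathcal N(z\Sigma a/\sigma^2,\ \Sigma^\circ-A_V^\circ)$, so that $a\cdot\theta=z$ almost surely. Put $\ell=\mathbb E\,\ell_{V,\theta}\in\mathcal L$. Then $\ell\phi_\Sigma$ is the density of a Gaussian vector $\Xi$ with $a\cdot\Xi\sim\mathcal N(z,v_*)$. Given $a\cdot\Xi=z$, this vector has the law of $U_z$. On the hyperplane, therefore,
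$$\ell=\phi_{v_*}(0)/\phi_{\sigma^2}(z)=g(z).$$
So (15) is an equality, and integrating over $z$ proves (a).

### Case (b)

The cone $\mathcal K$ contains no line, so (5) gives $A_V=\Sigma$. Thus $g(z)=e^{z^2/(2\sigma^2)}$ for $z\in a\mathcal K$, and $g(z)=1$ otherwise. The supremum defining $g$ is attained and the hyperplane is a point. So (15) is an equality, and integrating proves (b).

### Case (c)

Change variables by $\Sigma^{-1/2}$, so that $U$ is standard normal. By (5), the cone $\mathcal K$ becomes the subspace $\mathcal B=\operatorname{range}(I-A)$. Since $A=I$ on $\mathcal B^\perp$,
$$\ell_{V,\theta}=\phi_A(w-\theta)/\phi(w).$$
Here $w$ is the projection of $u$ onto $\mathcal B$, $\phi$ is the standard normal density, and all densities are now taken on $\mathcal B$. Given $z$, the law of $w$ is $\mathcal N(zb/\sigma,\ I-bb^{\mathsf T})$.

There are two degenerate cases.

- If $\mathcal B=\{0\}$, then $\mathcal L$ consists of the constants in $[0,1]$. So $C=\Gamma_\rho$, which agrees with (c) because $\delta=\gamma=1$.
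- If $|b|=1$, the proof of (a) applies inside $\mathcal B$. Its value agrees with (c) because $\delta=0$ and $\gamma=v_*/\sigma^2$.

Otherwise $w$ has a conditional density $p_z$. Since $\mathbb H=\mathbb R$,
$$c(z)=\Gamma_\rho\min_{f\in\phi\mathcal L}\int p_z\,\phi^\rho f^{-\rho}.$$
Put $D=I-bb^{\mathsf T}/\tau$. Then $\det D=\delta$ and $(1+\rho)D^{-1}=(I-bb^{\mathsf T})^{-1}+\rho I$. Completing the square gives
$$p_z(w)\phi(w)^\rho=\beta(z)\,\phi_D(w-m_z)^{1+\rho}$$
for some $m_z\in\mathcal B$ and $\beta(z)>0$.

Integrate this identity over $w$ and against $\phi_{\sigma^2}(z)\,dz$. The average of $p_z$ is $\phi$, and $\int\phi_D^{1+\rho}=\delta^{-\rho/2}\int\phi^{1+\rho}$. Hence $\int\beta\,\phi_{\sigma^2}=\delta^{\rho/2}$. The class $\phi\mathcal L$ is invariant under translations of $\mathcal B$, so
$$C=\Gamma_\rho\,\delta^{\rho/2}\min_{f\in\phi\mathcal L}\int\phi_D^{1+\rho}f^{-\rho}.\tag{16}$$

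A related Gaussian search problem, with $\rho=1$, is treated approximately in [11]. We solve (16) exactly. The integral is unchanged when both densities are transformed by the same invertible linear map. So we may assume $D=I$ and $A=\operatorname{diag}(\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $D^{-1}A$ on $\mathcal B$.

Let $f_*$ be the centred Gaussian density with independent coordinates of variances $\max\{1,\lambda_i\}$. It is a mixture of the densities $\phi_A(\cdot-\theta)$ in which $\theta_i=0$ whenever $\lambda_i>1$. The function $\zeta=(\phi/f_*)^{1+\rho}$ is a positive constant times $\prod_{\lambda_i>1}e^{-c_iw_i^2}$, with all $c_i>0$. So $\int\zeta(w)\phi_A(w-\theta)\,dw$ is maximized by every $\theta$ used in that mixture. It follows, using Fatou's lemma for the closure, that
$$\int\zeta f\le\int\zeta f_*=:J_*\qquad\text{for all }f\in\phi\mathcal L .$$
Jensen's inequality for the probability density $\zeta f_*/J_*$ now gives
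$$\int\phi^{1+\rho}f^{-\rho}=\int\zeta f_*\,(f/f_*)^{-\rho}\ge J_*\Big(\frac1{J_*}\int\zeta f\Big)^{-\rho}\ge J_* ,$$
with equality at $f=f_*$. A Gaussian integral gives
$$J_*=\prod_{\lambda_i>1}\lambda_i^{\rho/2}\,(1+\rho-\rho/\lambda_i)^{-1/2}.$$

Return to the coordinates in which $U$ is standard. We have $A-D\preceq I-D=bb^{\mathsf T}/\tau$, which has rank at most one. So at most one $\lambda_i$ exceeds $1$. Since $|b|<1$, the space $\mathcal B^\perp$ is nonzero, and $D^{-1}A=I$ on it. Finally, $\delta D^{-1}=\delta I+bb^{\mathsf T}/\tau$. Together these give
$$\max\{1,\max_i\lambda_i\}=\gamma/\delta .$$
Substituting into (16) proves (c).

### Almost every pair is covered

Almost every pair $(P,W)$ is positive, and hence connected. For $d=1$, the listed cases are exhaustive. Let $d\ge2$.

Let $\mathcal Q_0$ be the set of positive distributions $Q$ for which $a_1,a_2$ satisfy a nontrivial integer relation. This set is null, and outside it $\sigma>0$ and $\mathbb H=\mathbb R$. Almost every positive stochastic $W$ has the following two properties, the second by Fubini's theorem.

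- Any $d+1$ or fewer rows are linearly independent.
- For every nonempty $\mathcal I\subseteq\mathcal X$, almost every distribution $V$ on $\mathcal I$ has $VW\notin\mathcal Q_0$.

Fix such a $W$. The source is recovered from $(V,r)$, where $V\in\mathcal V$, by the smooth map $P\propto r\cdot(VW)^{1+\rho}$. Moreover $\sum_yr(y)W(y|x)=1$ for all $x\in\mathcal X^*$.

If $|\mathcal X^*|\ge d+1$, these equations force $r\equiv1$, so $Q\propto P^{1/(1+\rho)}$. Outside a null set of $P$, this point is not on the boundary of the convex hull of the rows. It is then interior, so $\mathcal K=\mathbb R^d$, and either $\sigma=0$ or (a) applies.

If $|\mathcal X^*|\le d$, linear independence makes $V$ unique. Fix the sets $\mathcal I=\operatorname{supp}V$ and $\mathcal X^*$, for which there are finitely many choices. The pair $(V,r)$ ranges over a manifold of dimension
$$(|\mathcal I|-1)+(d+1-|\mathcal X^*|)=d-|\mathcal X^*\setminus\mathcal I| .$$
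So the sources with $\mathcal I\ne\mathcal X^*$ form a null set. The sources with $\mathcal I=\mathcal X^*$ and $VW\in\mathcal Q_0$ lie in the smooth image of a null subset of a $d$-dimensional manifold, so they also form a null set. All remaining sources satisfy the hypotheses of (c).

This completes the proof of Theorem 3. ∎
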